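\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Viol}{\mathsf{Viol}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Monotonicity Testing in Total Influence Time via Random Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakrabarty and Seshadhri showed that monotonicity of a function $f:\{0,1\}^n\to\{0,1\}$ of total influence at most $I$ can be tested adaptively in time $O(I\cdot\poly(\log n)/\eps^4)$. Their proof rests on the directed isoperimetric theorem of Khot, Minzer and Safra. We give a short proof from first principles, which shows that the same tester needs only $O(I\log^3 n/\eps^2)$ queries. The argument sorts the coordinates of $f$ in a random order and applies Bessel's inequality.
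\end{abstract}

\section{Introduction}\label{sec:intro}

Write $x\prec y$ if $x,y\in\{0,1\}^n$ satisfy $x_i\le y_i$ for every $i$. We call $f:\{0,1\}^n\to\{0,1\}$ monotone if $x\prec y$ implies $f(x)\le f(y)$. Let $\eps_f$ be the least fraction of the values of $f$ that must be changed to make it monotone. A monotonicity tester receives a parameter $\eps\in(0,1)$ and query access to $f$. With probability at least $2/3$, it must accept when $\eps_f=0$ and reject when $\eps_f>\eps$. It is one-sided if it never rejects a monotone function, and adaptive if its queries may depend on earlier answers.

Sampling random edges of the hypercube gives a tester with $O(n/\eps)$ queries~\cite{GGLRS00,DGLRRS99}. After the first $o(n)$ bounds~\cite{CS16,CST14}, Khot, Minzer and Safra (KMS) reached $\widetilde O(\sqrt n/\eps^2)$ with a non-adaptive tester~\cite{KMS18}. Most of their work goes into a robust, directed form of an isoperimetric inequality of Talagrand~\cite{Tal93}. Pallavoor, Raskhodnikova and Waingarten~\cite{PRW22} later refined that proof and removed a logarithmic loss from the inequality.

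In the worst case there is little left to gain. Adaptive lower bounds have risen from $\widetilde\Omega(n^{1/4})$~\cite{BB16} through $\widetilde\Omega(n^{1/3})$~\cite{CWX17} to $\Omega(n^{1/2-c})$ for every constant $c>0$~\cite{CCCPS25}. Functions of low influence behave differently. Non-adaptive one-sided testers still need $\Omega(\sqrt n)$ queries on them~\cite{FLNRRS02}, but Chakrabarty and Seshadhri~\cite{CS19} gave an adaptive tester with running time $O(I\cdot\poly(\log n)/\eps^4)$ for functions of total influence at most $I$.

The analysis in~\cite{CS19} is brief because it imports two results from KMS. The first is a nearly regular graph of violating edges, extracted from the directed Talagrand inequality. The second handles functions of influence above $6\sqrt n$. We know of no earlier proof that avoids the directed Talagrand inequality, or of a short proof of that inequality.

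\subsection{Results}

The total influence $\bI(f)$ is the average, over $x\in\{0,1\}^n$, of the number of coordinates whose flip changes $f(x)$. We assume $n\ge2$, take logarithms to base $2$, and measure running time by the number of queries. We prove the theorem of~\cite{CS19} in the following stronger form.

\begin{theorem}\label{thm:intro}
For every $I$, monotonicity of functions with $\bI(f)\le I$ has a one-sided adaptive tester that makes $O(I\log^3 n/\eps^2)$ queries.
\end{theorem}

The tester is that of~\cite{CS19}, repeated fewer times. Our contribution is the proof, which uses no outside result beyond the inequalities of Bessel and Cauchy--Schwarz. One lemma, proved in about a page, replaces both imports from KMS. It also shortens the analysis of the tester, which no longer needs a regular subgraph or separate cases for large influence and small subgraphs.

\section{Preliminaries}\label{sec:prelims}

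Let $H_n$ be the undirected hypercube graph. We write an edge as $(u,v)$ with $u\prec v$, and call it an $i$-edge if $u$ and $v$ differ in coordinate $i$. A function $g$ \emph{violates} $(u,v)$ if $g(u)=1$ and $g(v)=0$; it is monotone exactly when it violates no edge. Let $\Viol(f)$ be the set of edges that $f$ violates. An edge is \emph{influential} if $f$ differs on its endpoints, so an $\bI(f)/n$ fraction of the $n2^{n-1}$ edges are influential. Each step of a random walk on $H_n$ flips an independent, uniformly random coordinate.

The following lemma says that the violated edges carry a large total weight, of which no vertex sees much. We prove it in Section~\ref{sec:sorting}.

\begin{lemma}\label{lem:weights}
For every $f:\{0,1\}^n\to\{0,1\}$ there are weights $\phi(e)\in[0,1]$ on the edges of $H_n$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\sum_{e\in\Viol(f)}\phi(e)\ge\eps_f\,2^{n-1}$, and
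\item $\sum_{e\ni x}\phi(e)^2\le\pi^2/4$ for every vertex $x$.
\end{enumerate}
\end{lemma}

Although we do not need it, the robust directed Talagrand inequality of~\cite{KMS18,PRW22} follows at once. Assign each edge of $\Viol(f)$ to either of its endpoints, and let $s(x)$ edges be assigned to $x$. By (b) and Cauchy--Schwarz, these edges have total weight at most $\frac\pi2\sqrt{s(x)}$. Then (a) gives $\Exp_x\sqrt{s(x)}\ge\eps_f/\pi$.

\paragraph{Idea.} We make $f$ monotone by sorting along each coordinate at a random time, and let $\phi(e)$ be the probability that the values on $e$ get swapped. Part (a) is a count of swaps. For (b), we note that sorting a coordinate earlier moves the value at $x$ at least as far as sorting it last. Hence, if the $i$-edge at $x$ is likely to be swapped at time $t$, the value at $x$ at that time is correlated with the event that coordinate $i$ has already been sorted. These $n$ events are independent, and a single bit cannot be strongly correlated with many of them. To analyze the tester, we bound from below the probability that it finds each violated edge, and add up these bounds using Cauchy--Schwarz against $\phi$.

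Several ingredients come from earlier work. The sorting operator, and the fact that sorting every coordinate gives a monotone function, are from~\cite{GGLRS00,DGLRRS99}. KMS already sort random sets of coordinates in random order, and Ferreira Pinto~\cite{Fer24} derives directed Poincar\'e inequalities by following a function as it evolves to a monotone one. Eldan, Kindler, Lifshitz and Minzer~\cite{EKLM25} simplified the undirected Talagrand inequality using first-level Fourier weight, which is also what our use of Bessel's inequality bounds. Certifying directed isoperimetry by flows with limited congestion at each vertex was proposed in~\cite{CS24}. Finally, the tester and the idea of counting walks with exactly one influential step are from~\cite{CS19}, where the use of binary search is traced to~\cite{BB16}. The step that appears to be new is the pointwise bound (b) on swap probabilities.

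\section{Sorting}\label{sec:sorting}

For $g:\{0,1\}^n\to\{0,1\}$, define $S_ig$ by setting, on every $i$-edge $(u,v)$,
\[
(S_ig)(u)=\min\{g(u),g(v)\},\qquad (S_ig)(v)=\max\{g(u),g(v)\}.
\]
Thus $S_i$ \emph{swaps} the two values on each $i$-edge that $g$ violates, and changes nothing else.

\begin{observation}\label{obs:early}
Let $A$ be a (possibly empty) composition of operators $S_j$ with $j\ne i$. For every $g$ and every $i$-edge $(u,v)$,
\[
(AS_ig)(u)\le\min\{(Ag)(u),(Ag)(v)\}\le\max\{(Ag)(u),(Ag)(v)\}\le(AS_ig)(v).
\]
\end{observation}

\begin{proof}
Let $g^0,g^1$ be the restrictions of $g$ to $x_i=0$ and $x_i=1$, viewed as functions of the other coordinates. The corresponding restrictions of $S_ig$ are $\min(g^0,g^1)$ and $\max(g^0,g^1)$. The operator $A$ acts on the two restrictions separately, by the same map. This map is built from minima and maxima, so it preserves pointwise inequalities. Apply it to $\min(g^0,g^1)\le g^b\le\max(g^0,g^1)$ for $b=0,1$.
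\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Draw independent uniform times $\tau_1,\dots,\tau_n\in[0,1]$; almost surely they are distinct. Start from $f$ and, for each $i$, apply $S_i$ to the current function at time $\tau_i$. Let $f_t$ be the result of the operators applied up to and including time $t$. Define $\phi(e)$ to be the probability that $e$ is swapped during this process. Each edge is swapped at most once.

\medskip\noindent\emph{Part (a).}
For every $i$, the final function $f_1$ has the form $AS_ig$ of Observation~\ref{obs:early}, so it violates no $i$-edge. Hence $f_1$ is monotone, and it disagrees with $f$ on at least $\eps_f2^n$ points. A swap on $(u,v)$ turns the current values $(1,0)$ into $(0,1)$, which changes the number of disagreements with $f$ by $2(f(u)-f(v))$. This change is $2$ if $(u,v)\in\Viol(f)$ and at most $0$ otherwise. So at least $\eps_f2^{n-1}$ edges of $\Viol(f)$ are swapped. Taking expectations gives (a).

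\medskip\noindent\emph{Part (b).}
Fix $x$, and let $e_i$ be the $i$-edge at $x$. Let $f_t^{-i}$ be defined like $f_t$, with the same times, but with $S_i$ left out. Put
\[
q_i(t):=\Pr\big[f_t^{-i}\text{ violates }e_i\big].
\]
The process $(f_t^{-i})_t$ is independent of $\tau_i$, and $S_i$ is applied to the function $f_{\tau_i}^{-i}$. Therefore
\begin{equation}\label{eq:integral}
\phi(e_i)=\int_0^1q_i(t)\,dt.
\end{equation}

Now fix $t\in(0,1)$. Let $\sigma_i:=2x_i-1$ and $D_i:=\sigma_i\big(f_t(x)-f_t^{-i}(x)\big)$. If $\tau_i>t$, then $D_i=0$. If $\tau_i\le t$, then $f_t=AS_ig$ and $f_t^{-i}=Ag$, where $g$ is the function just before time $\tau_i$ and $A$ consists of the operators applied during $(\tau_i,t]$. In this case Observation~\ref{obs:early} shows that $D_i\ge0$, and that $D_i=1$ whenever $f_t^{-i}$ violates $e_i$. By independence, $\Exp[D_i]\ge t\,q_i(t)$.

The random variables
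\[
\xi_i:=\sigma_i\cdot\frac{\mathbf 1[\tau_i\le t]-t}{\sqrt{t(1-t)}},\qquad i=1,\dots,n,
\]
have mean zero and are orthonormal. Since $\xi_i$ is independent of $f_t^{-i}(x)$, and $D_i$ vanishes unless $\tau_i\le t$,
\[
\Exp\big[\xi_i\,\big(f_t(x)-\tfrac12\big)\big]
=\Exp\big[\xi_i\,\big(f_t(x)-f_t^{-i}(x)\big)\big]
=\frac{1-t}{\sqrt{t(1-t)}}\,\Exp[D_i]
\ge\sqrt{t(1-t)}\;q_i(t).
\]
Bessel's inequality now gives
\[
t(1-t)\sum_{i=1}^n q_i(t)^2\le\Exp\big[\big(f_t(x)-\tfrac12\big)^2\big]=\frac14 .
\]
By \eqref{eq:integral} and the triangle inequality in $\mathbb R^n$,
\[
\Big(\sum_{i=1}^n\phi(e_i)^2\Big)^{1/2}
\le\int_0^1\Big(\sum_{i=1}^nq_i(t)^2\Big)^{1/2}dt
\le\int_0^1\frac{dt}{2\sqrt{t(1-t)}}=\frac\pi2. \qedhere
\]
\end{proof}

\section{Tester}\label{sec:tester}

Let $K:=\lceil\log n\rceil+1$. Figure~\ref{fig:alg} describes one run of the tester. A run makes at most $K+1$ queries and never rejects a monotone function.

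\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Input:} query access to $f:\{0,1\}^n\to\{0,1\}$.
\begin{enumerate}[noitemsep]
\item Pick a length $\ell$ uniformly from $\{1,2,4,\dots,2^{K-1}\}$.
\item Take an $\ell$-step random walk on $H_n$ from a uniformly random vertex, and query its two ends.
\item If the two values agree, ACCEPT.
\item Otherwise, repeatedly query the midpoint of the walk and keep the half whose ends have different values, until one edge remains. We say that this edge is \emph{found}.
\item REJECT if $f$ violates the edge found, and ACCEPT if not.
\end{enumerate}
\end{framed}
\caption{\small\textbf{One run of the tester of Chakrabarty and Seshadhri}}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:main}
For every non-constant $f$, a run rejects with probability at least $\dfrac{\eps_f^2}{40K^2\,\bI(f)}$.
\end{theorem}

The corresponding bound in~\cite{CS19} is $\Omega\big(\eps^4/(\bI(f)\log^9n)\big)$, under the assumption $\bI(f)\le6\sqrt n$. To deduce Theorem~\ref{thm:intro}, make $\lceil80K^2I/\eps^2\rceil$ independent runs and reject if any of them does. A function with $\bI(f)\le I$ and $\eps_f>\eps$ survives with probability at most $e^{-2}<1/3$. (If $I<\eps$, accept without any queries, since Lemma~\ref{lem:weights}(a) implies $\eps_f\le\bI(f)$.)

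In place of the sticky vertices of~\cite{CS19}, we use one number per vertex that controls walks of all lengths.

\begin{definition}\label{def:load}
Let $p_j(x)$ be the probability that step $j$ of a random walk from $x$ crosses an influential edge. The \emph{load} of $x$ is $w(x):=\sum_{j=1}^np_j(x)/j$. The load of an edge $e=(u,v)$ is $w(e):=w(u)+w(v)$.
\end{definition}

\begin{observation}\label{obs:load}
(i) For $0\le m\le n$, an $m$-step random walk from $x$ crosses an influential edge with probability at most $m\,w(x)$. (ii) $\sum_xw(x)\le K2^n\,\bI(f)/n$.
\end{observation}

\begin{proof}
Part (i) is the union bound, since $\sum_{j\le m}p_j(x)\le m\sum_{j\le m}p_j(x)/j$. For (ii), each step of a walk from a uniform vertex crosses a uniform edge. So $\sum_xp_j(x)=2^n\,\bI(f)/n$ for every $j$, and $\sum_{j\le n}1/j\le1+\ln n\le K$.
\end{proof}

\begin{lemma}\label{lem:found}
Each influential edge $e$ is found with probability at least $\dfrac1{4Kn2^n\,w(e)}$.
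\end{lemma}

\begin{proof}
Let $e=(u,v)$. Since $p_1(u),p_1(v)\ge1/n$, we have $w(e)\ge2/n$. Let $\ell$ be the smallest of $1,2,4,\dots$ with $\ell\ge1/(4w(e))$. Either $\ell=1$ or $\ell<1/(2w(e))$, so $\ell\le n$ and $(\ell-1)\,w(e)\le1/2$. The tester picks this length with probability $1/K$. Given that it does, its walk is uniform among all walks of $\ell$ steps.

For each $j\le\ell$, step $j$ crosses $e$ with probability $2/(n2^n)$. Condition on this and on the direction of the crossing. The earlier steps, read backwards, and the later steps are then random walks of at most $\ell-1$ steps, one from $u$ and one from $v$. By Observation~\ref{obs:load}(i), with probability at least $1-(\ell-1)\,w(e)\ge1/2$ neither crosses an influential edge. In that event, step $j$ is the only step at which $f$ changes value, so $e$ is found. These events are disjoint for different $j$. Hence $e$ is found with probability at least
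\[
\frac1K\cdot\ell\cdot\frac2{n2^n}\cdot\frac12\ \ge\ \frac1{4Kn2^n\,w(e)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R:=\sum_{e\in\Viol(f)}1/w(e)$, and take $\phi$ from Lemma~\ref{lem:weights}. Then
\begin{align*}
\big(\eps_f2^{n-1}\big)^2
&\le\Big(\sum_{e\in\Viol(f)}\phi(e)\Big)^2
&&\text{(Lemma~\ref{lem:weights}(a))}\\
&\le R\,\sum_e\phi(e)^2\,w(e)\;=\;R\,\sum_xw(x)\sum_{e\ni x}\phi(e)^2
&&\text{(Cauchy--Schwarz)}\\
&\le R\cdot\frac{K2^n\,\bI(f)}n\cdot\frac{\pi^2}4
&&\text{(Observation~\ref{obs:load}(ii), Lemma~\ref{lem:weights}(b)).}
\end{align*}
A run finds at most one edge, and it rejects if that edge lies in $\Viol(f)$. So Lemma~\ref{lem:found} gives
\[
\Pr[\text{the run rejects}]\ \ge\ \frac R{4Kn2^n}\ \ge\ \frac{\eps_f^2}{4\pi^2K^2\,\bI(f)}\ \ge\ \frac{\eps_f^2}{40K^2\,\bI(f)}. \qedhere
\]
\end{proof}

\end{document}
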